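\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\dist}{dist}

\title{A Hele-Shaw problem with interior and free boundary oscillation: homogenization by ordinary differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the stochastic homogenization theorem of Turanova and Zhang for a one-dimensional Hele-Shaw problem whose coefficients oscillate in the positivity set and on its boundary. An interval of positivity moves according to two ordinary differential equations. Once these are written in terms of the flux, Birkhoff's theorem is enough to average them, and the effective velocity is an explicit harmonic mean. The required well-posedness theory is proved along the way. We also show that uniqueness can fail when the boundary of the initial set has positive measure. In that case homogenization holds for the least solutions.
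\end{abstract}

\section{Introduction}

This paper concerns the free boundary problem
\begin{equation}\label{main}
\left\{
\begin{aligned}
&-\partial_x(A(x)\partial_xp)=F(x)&&\quad\text{in }\{p>0\},\\
&\partial_tp=V(x,\partial_xp)|\partial_xp|&&\quad\text{on }\partial\{p>0\},
\end{aligned}
\right.
\end{equation}
for a pressure $p(x,t)\ge0$, $x\in\R$. The endpoints of the positivity set advance at speed $V$. The pressure jumps when two components meet, so solutions are understood in the viscosity sense. Problems of this kind arise as models of tissue growth \cite{PQV}.

In a random medium with length scale $\eps>0$, the problem reads
\begin{equation}\label{micro}
\left\{
\begin{aligned}
&-\partial_x(A(x,x/\eps,\omega)\partial_xp_\eps)=F(x,x/\eps,\omega)&&\quad\text{in }\{p_\eps>0\},\\
&\partial_tp_\eps=B(x,x/\eps,\omega)|\partial_xp_\eps|^2+G(x,x/\eps,\omega)|\partial_xp_\eps|&&\quad\text{on }\partial\{p_\eps>0\}.
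\end{aligned}
\right.
\end{equation}
Turanova and Zhang \cite[Theorem 1.6]{TZ} showed that its limit as $\eps\to0$ is a deterministic problem
\begin{equation}\label{macro}
\left\{
\begin{aligned}
&-\partial_x(\ol A(x)\partial_x\ol p)=\ol F(x)&&\quad\text{in }\{\ol p>0\},\\
&\partial_t\ol p=\ol V(x,\partial_x\ol p)|\partial_x\ol p|&&\quad\text{on }\partial\{\ol p>0\}.
\end{aligned}
\right.
\end{equation}
Their proof uses a comparison principle for regularized viscosity flows, Perron's method, the ergodic theorems of Kingman and Wiener, and an analysis of half-relaxed limits near the free boundary. The proof below needs none of these. It uses Birkhoff's theorem and elementary facts about ODEs, and no result of \cite{TZ}.

\subsection{Assumptions and main results}

\subsubsection{Existence and uniqueness}

The following class contains both \eqref{micro} and \eqref{macro}.

\begin{assumption}[Coefficients of \eqref{main}]\label{A.det}
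For some $\Lambda\ge1$:
\begin{enumerate}[(i)]
\item $A\in C^1(\R)$, $F\in C(\R)$, and $\Lambda^{-1}\le A,F\le\Lambda$.
\item $V$ is locally Lipschitz, even in $q$, nondecreasing in $|q|$, and
$\Lambda^{-1}|q|\le V(x,q)\le\Lambda(1+|q|)$.
\item Either \textup{(a)} $V\ge\Lambda^{-1}$, or \textup{(b)} $V(x,q)=\mu(x)|q|$ for some function $\mu$.
\end{enumerate}
\end{assumption}

Viscosity solutions are recalled in Definition \ref{D.visc}. Their values at $t=0$ matter only through the initial positivity set, so we compare solutions for $t>0$. Initial sets are always nonempty.

\begin{theorem}[Well-posedness]\label{T.wp}
Let Assumption \ref{A.det} hold and let $\calO\subset\R$ be bounded and open. Then \eqref{main} has a least viscosity solution with initial set $\calO$. It is the only one in case \textup{(a)}, and also in case \textup{(b)} if $|\partial\calO|=0$.
\end{theorem}

\subsubsection{Homogenization}

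Let $(\tau_y)_{y\in\R}$ be an ergodic group of measure-preserving maps of a probability space $(\Sigma,\mathcal F,\mathbb P)$. A function $f(x,y,\omega)$ is \emph{stationary} if it is measurable in $\omega$ and $f(x,y+z,\omega)=f(x,y,\tau_z\omega)$ for all $x,y,z,\omega$. Our hypotheses are those of \cite[Assumption 1.5]{TZ}.

\begin{assumption}[Coefficients of \eqref{micro}]\label{A.rand}
The functions $A,B,F,G$ are stationary, bounded, and continuous in $(x,y)$. With constants independent of $\omega$:
\begin{enumerate}[(i)]
\item $A,B,F$ are uniformly positive, and $G$ is uniformly positive or identically zero.
\item $A_x,A_y$ are bounded and $\sigma$-H\"older in $(x,y)$ for some $\sigma\in(0,1)$, and $B,\sqrt G$ are Lipschitz in $(x,y)$.
\end{enumerate}
\end{assumption}

With the random coefficients evaluated at $(x,0,\omega)$, define
\begin{equation}\label{eff}
\frac1{\ol A(x)}=\E\Big[\frac1A\Big],\qquad \ol F(x)=\E[F],\qquad
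\frac1{\ol V(x,q)}=\E\bigg[\Big(\frac{B}{A}\,\ol A(x)|q|+G\Big)^{-1}\bigg],
\end{equation}
where $\ol V(x,0)=0$ if $G\equiv0$.

\begin{theorem}[Homogenization]\label{T.main}
Let Assumption \ref{A.rand} hold.
\begin{enumerate}[(i)]
\item Problems \eqref{micro} and \eqref{macro} satisfy Assumption \ref{A.det} with one $\Lambda$ for all $\eps$ and $\omega$. They are in case \textup{(a)} if $G>0$ and in case \textup{(b)} if $G\equiv0$. The derivative $\ol A'$ is bounded and $\sigma$-H\"older, and $\ol F$ is Lipschitz if $F$ is uniformly Lipschitz in $x$. There is $C$ such that
\begin{align}
|\ol V(x_1,q_1)-\ol V(x_2,q_2)|&\le C(1+|q_1|)|x_1-x_2|+C|q_1-q_2|,\label{V1}\\
\ol V(x_2,(1+\gamma)q)&\le(1+\gamma)^2\,\ol V(x_1,q)\quad\text{if }C|x_1-x_2|\le\gamma.\label{V2}
\end{align}
\item There is $\Sigma_0\subset\Sigma$ of full measure with the following property. Let $\calO$ be any bounded open set, and let $p_\eps$ and $\ol p$ be the least viscosity solutions of \eqref{micro} and \eqref{macro} with initial set $\calO$. Then, for all $\omega\in\Sigma_0$ and all $t>0$ outside a deterministic countable set,
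\[
p_\eps(\cdot,t,\omega)\to\ol p(\cdot,t)\quad\text{uniformly on }\R\text{ as }\eps\to0.
\]
If $G>0$ or $|\partial\calO|=0$, then $p_\eps$ and $\ol p$ are the unique viscosity solutions.
\end{enumerate}
\end{theorem}

\begin{remark}[Relation to the statement in \cite{TZ}]
Theorem \ref{T.main} is \cite[Theorem 1.6]{TZ} with a formula for $\ol V$, smaller exceptional sets, and two corrections.
\begin{enumerate}[(i)]
\item That statement refers to the unique solution for every $\calO$. Uniqueness can fail when $G\equiv0$ and $|\partial\calO|>0$ (Remark \ref{R.nonunique}), so a solution must be selected. A unique solution is the least one, so Theorem \ref{T.main} covers every case in which uniqueness does hold.
\item It also asserts that the effective coefficients satisfy \cite[Assumption 1.1]{TZ}. Part (i) gives all of those conditions, except that the Lipschitz continuity of $\ol F$ needs a hypothesis on $F$. This cannot be avoided, since $\ol F=F$ when $F$ depends on $x$ alone.
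\end{enumerate}
\end{remark}

\subsection{Strategy of proof}

On an interval $(l,r)$ the elliptic equation can be integrated. The slope of $p_\eps$ at $r$ oscillates with $\eps$, but the flux $j=A|\partial_xp_\eps|$ is built from integrals of $1/A$ and $F$, and so it converges. The right endpoint obeys
\[
\frac{dt}{dr}=\frac1{jB/A+G}.
\]
Averaging the right-hand side at fixed $j$ gives \eqref{eff}. Thus the interior and the free boundary are homogenized by the same lemma, applied to different integrands.

The rest is deterministic. Finitely many intervals are handled by induction on their number. A general open set is approximated by finitely many intervals, using a stability estimate that is uniform in $\eps$. The same estimate gives uniqueness, because every viscosity solution is trapped between two flows of intervals. Test functions appear only in the proof of Theorem \ref{T.wp} and play no part in the limit $\eps\to0$.

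\subsection{Literature review}

The closest work is \cite{TZ}, and we know of no other proof of its homogenization theorem. From it we take the viewpoint of evolving sets together with their associated pressures. It also introduces the frozen-coefficient equation $\dot S=q\ol A B/A+G$ and defines $\ol V$ through its arrival times. Formula \eqref{eff} is what results from writing those times as integrals. The well-posedness theorem of \cite{TZ} is stated for more general velocities than Theorem \ref{T.wp}, which is tailored to homogenization. The sequel \cite{TZ2} studies well-posedness in all dimensions.

Viscosity solutions of the Hele-Shaw problem are due to Kim \cite{Kim03}, and our first-contact arguments with time-rescaled barriers are standard in that theory. For the Laplacian without a source, homogenization was proved by Kim \cite{Kim07} in periodic media, by Kim and Mellet \cite{KM} in random media, and by Po\v z\'ar \cite{Poz} in media periodic in space and time. Po\v z\'ar points out that his problem reduces to a scalar ODE in dimension one. The harmonic mean for oscillating ODEs goes back at least to Piccinini \cite{Pic}, and it also gives the effective velocity in \cite{KM}. The mass balance in Proposition \ref{P.stab} is a special case of the $L^1$ estimates familiar from tumor growth models \cite{PQV}.

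\subsection{Outline}

Section \ref{S.flow} constructs the flow of finitely many intervals and proves its stability. Theorem \ref{T.wp} is proved in Section \ref{S.wp}. Section \ref{S.random} contains the averaging lemma, Section \ref{S.vel} treats a single interval, and Section \ref{S.hom} completes the proof of Theorem \ref{T.main}.

\section{Viscosity solutions and flows of intervals}\label{S.flow}

In this section and the next, Assumption \ref{A.det} is in force, and $c,C>0$ depend only on $\Lambda$.

\subsection{Viscosity solutions}

Write $\Omega_u=\{u>0\}$ and $\Omega_u(t)=\{u(\cdot,t)>0\}$, and let $u^\#$ be the upper semicontinuous envelope of $u$.

\begin{definition}[Viscosity solution]\label{D.visc}
A locally bounded, lower semicontinuous $u:\R\times[0,\infty)\to[0,\infty)$ is a viscosity solution of \eqref{main} with initial set $\calO$ if the following hold for all $\phi\in C^{2,1}_{x,t}$ and $t_0>0$.
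\begin{enumerate}
\item[\textup{(S0)}] $\Omega_u(0)=\calO$. The sets $\Omega_u(t)$, $t\ge0$, are bounded, nondecreasing, and continuous in Hausdorff distance.
\item[\textup{(S1)}] If $u-\phi$ has a local minimum in $\{t\le t_0\}$ at $(x_0,t_0)$, then at that point
\[
-(A\phi_x)_x\ge F\ \text{ if }u>0,\qquad
\phi_t\ge V(x_0,\phi_x)|\phi_x|\ \text{ if }x_0\in\partial\Omega_u(t_0),\ \phi_x\ne0.
\]
\item[\textup{(S2)}] If $u^\#-\phi$ has a local maximum in $\ol{\Omega_u}\cap\{t\le t_0\}$ at $(x_0,t_0)$, then at that point
\[
-(A\phi_x)_x\le F\ \text{ if }u^\#>0,\qquad
\phi_t\le V(x_0,\phi_x)|\phi_x|\ \text{ if }x_0\in\partial\Omega_{u^\#}(t_0),\ \phi_x\ne0.
\]
\end{enumerate}
\end{definition}

Conditions (S1) and (S2) are those of \cite[Section 2.1]{TZ}. Condition (S0) makes explicit the admissibility and Hausdorff continuity of the flows that generate the solutions in \cite{TZ}; compare \cite[Section 2]{Poz}. Without it, a gap could fill, or a component vanish, in an instant. By (S0), the time slices of $\ol{\Omega_u}$ are the sets $\ol{\Omega_u(t)}$, and $u^\#$ vanishes off $\ol{\Omega_u}$.

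\subsection{The flow of finitely many intervals}

Let $\Phi(x)=\int_0^xF$. For $l<r$, set
\begin{equation}\label{psi}
m(l,r)=\frac{\int_l^r\Phi/A}{\int_l^r1/A},\qquad
\psi(x;l,r)=\int_x^r\frac{\Phi(y)-m(l,r)}{A(y)}\,dy.
\end{equation}
Then $-(A\psi_x)_x=F$ on $\R$, and $\psi$ is positive in $(l,r)$, zero at $l$ and $r$, and negative elsewhere. The fluxes $A|\psi_x|$ at $l$ and $r$ are
\[
J_-(l,r)=m(l,r)-\Phi(l),\qquad J_+(l,r)=\Phi(r)-m(l,r).
\]
Being a weighted average of the increasing function $\Phi$, the $C^1$ function $m$ increases in each variable. So the flux at one endpoint increases when the other endpoint moves away. Also,
\begin{equation}\label{flux}
J_-+J_+=\int_l^rF,\qquad c(r-l)\le J_\pm\le C(r-l).
\end{equation}

For a bounded open set $U$, let $P[U]$ equal $\psi(\cdot\,;l,r)$ on each component $(l,r)$ of $U$, and $0$ off $U$. On a component of length $L$ we have $|\partial_xP[U]|\le CL$ and $P[U]\le CL^2$. By the maximum principle, $P[U]$ increases with $U$. Since $\psi$ is continuous in $(l,r)$, we have $P[U_N]\uparrow P[U]$ whenever $U_N\uparrow U$.

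The free boundary condition for one interval is the system
\begin{equation}\label{ode}
\dot l=-V\Big(l,\frac{J_-(l,r)}{A(l)}\Big),\qquad \dot r=V\Big(r,\frac{J_+(l,r)}{A(r)}\Big).
\end{equation}
The right-hand sides are locally Lipschitz on $\{l<r\}$, and both speeds lie between $c(r-l)$ and $C(1+r-l)$. Hence solutions are unique and exist for all $t\ge0$.

Call $U$ \emph{simple} if it is a nonempty finite union of bounded open intervals. We define $S_tU$ by induction on the number of components. Move each component by \eqref{ode} up to the first time $t_1\in[0,\infty]$ at which two of them share an endpoint. For $t\le t_1$, let $S_tU$ be their union. If $t_1<\infty$, set
\begin{equation}\label{restart}
W=\Int\ol{S_{t_1}U},\qquad S_tU=S_{t-t_1}W\quad\text{for }t>t_1;
\end{equation}
the set $W$ has fewer components than $U$. We call the finitely many restarting times \emph{collision times}, and write $p_U(\cdot,t)=P[S_tU]$. By construction,
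\[
S_{t+s}=S_tS_s,\qquad \ol{S_sU}\subset S_tU\ \ (s<t),\qquad S_tU=\bigcup_{s<t}S_sU\ \ (t>0).
\]
In particular, $\{(x,t):x\in S_tU\}$ is open in $\R\times[0,\infty)$. For $t_0>0$, each component of $S_{t_0}U$ can be followed backward for a short time as a solution of \eqref{ode}. Finally, Gronwall's inequality bounds the diameter of $S_tU$, and hence all speeds. Thus
\begin{equation}\label{speed}
S_tU\subset S_sU+[-K(t-s),K(t-s)]\qquad\text{for }0\le s\le t\le T,
\end{equation}
where $K$ depends only on $\Lambda$, $T$ and the diameter of $U$.

\begin{lemma}[Monotonicity]\label{L.mono}
If $U\subset U'$ are simple, then $S_tU\subset S_tU'$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Fix $\theta\in(0,1)$ and $\delta>0$. We claim that $\ol{S_{\theta t}U}\subset S_{t+\delta}U'$ for all $t\geq0$. If not, this fails at a first time $t_0>0$. Then a component $(l,r)$ of $S_{\theta t_0}U$ lies in a component $(l',r')$ of $S_{t_0+\delta}U'$ and shares an endpoint with it, say $r=r'$. Just before $t_0$ we had $r<r'$, so comparing left derivatives gives
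\[
\theta\,V\big(r,J_+(l,r)/A(r)\big)\ge V\big(r,J_+(l',r)/A(r)\big).
\]
This is impossible, since $l'\le l$ implies $J_+(l',r)\ge J_+(l,r)>0$.

Given $s<t$, choose $\theta,\delta$ with $s/\theta+\delta\le t$. The claim gives $S_sU\subset S_tU'$. Now take the union over $s<t$.
\end{proof}

\subsection{Stability}

For $U\subset U'$, let $d(U,U')$ denote the Hausdorff distance in case (a), and the measure $|U'\setminus U|$ in case (b).

\begin{proposition}[Uniform stability]\label{P.stab}
Given $T,s>0$, there is $\delta=\delta(T,s,\Lambda)>0$ such that, if $U\subset U'$ are simple and $d(U,U')\le\delta$, then
\[
p_{U'}(\cdot,t)\le p_U(\cdot,t+s)+s\qquad\text{for }0\le t\le T.
\]
\end{proposition}

\begin{proof}
In case (a), all speeds are at least $1/\Lambda$. Hence $U'\subset S_sU$ if $\delta<s/\Lambda$, and Lemma \ref{L.mono} gives $S_tU'\subset S_{t+s}U$.

In case (b), put $\beta=A/\mu$, so that $c\le\beta\le C$. Then \eqref{ode} reads $-\beta(l)\dot l=J_-$ and $\beta(r)\dot r=J_+$. By \eqref{flux},
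\begin{equation}\label{mass}
\frac d{dt}\int_{S_tU}\beta=\int_{S_tU}F
\end{equation}
off collision times, and collisions do not change these integrals. Subtract \eqref{mass} from the same identity for $U'$. Lemma \ref{L.mono} and Gronwall's inequality give
\[
|S_tU'\setminus S_tU|\le\eta:=Ce^{CT}\delta\qquad\text{for }t\le T.
\]

Let $I$ be a component of $S_tU'$. If $I\subset S_{t+s}U$, the desired inequality holds on $I$. Otherwise, for $0\le\rho\le s$, each component of $S_{t+\rho}U$ that meets $I$ has an endpoint in $I$. That endpoint advances at a speed at least $c$ times the length of the component. So $f(\rho)=|I\cap S_{t+\rho}U|$ satisfies $f'\ge cf$ a.e., and
\[
|I|\ge f(s)\ge e^{cs}f(0)\ge e^{cs}(|I|-\eta).
\]
Thus $|I|\le\eta/(1-e^{-cs})$. If $\delta$ is small, then $p_{U'}(\cdot,t)\le C|I|^2\le s$ on $I$.
\end{proof}

\section{Comparison and well-posedness}\label{S.wp}

Fix a bounded open set $\calO$. For large $N$, the sets
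\[
U_N=\{x:\dist(x,\R\setminus\calO)>1/N\},\qquad U_N'=\{x:\dist(x,\calO)<1/N\}
\]
are simple. Moreover, $\ol{U_N}\subset\calO$, $U_N\uparrow\calO$ and $d(U_N,\calO)\to0$. Define
\begin{equation}\label{least}
\Omega(t)=\bigcup_NS_tU_N,\qquad p(\cdot,t)=P[\Omega(t)]=\lim_{N\to\infty}p_{U_N}(\cdot,t).
\end{equation}
Apply Proposition \ref{P.stab} to $U_N\subset U_M$ and let $M\to\infty$. This gives
\begin{equation}\label{approx}
p_{U_N}(\cdot,t)\le p(\cdot,t)\le p_{U_N}(\cdot,t+s)+s\qquad\text{for }t\le T,\ N\ge N_0(\calO,T,s,\Lambda).
\end{equation}
The function $p$ is nondecreasing and left-continuous in $t$. It is Lipschitz in $x$, locally uniformly in $t$. So it is lower semicontinuous, and $p^\#(x,t)=p(x,t+)$.

\subsection{Existence}

\begin{proposition}[Existence]\label{P.exist}
The function $p$ is a viscosity solution with initial set $\calO$.
\end{proposition}

\begin{proof}
Condition (S0) follows from \eqref{speed}. The function $p(\cdot,t)$ solves the elliptic equation classically where it is positive. So does $p^\#(\cdot,t)$, which is the uniform decreasing limit of $p(\cdot,s)$ as $s\downarrow t$. This gives the interior inequalities in (S1) and (S2).

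For the boundary inequalities we need a slope estimate. Let $(l,r)$ be a component of $S_tU_N$ with $t\le t_0$, and let $k=J_+(l,r)/A(r)$ be the absolute slope at $r$. The equation bounds $\psi_{xx}$ on $(l,r)$, so Taylor's formula gives
\begin{equation}\label{slope}
\Big|k-\frac{p_{U_N}(a,t)}{r-a}\Big|\le K(r-a)\qquad\text{for }l<a<r,
\end{equation}
with $K$ independent of $N$ and $t$. The resulting upper bound on $k$ also holds for $a\le l$, because $k\le C(r-l)$.

Suppose a boundary inequality fails at $(x_0,t_0)$. We may assume that $\phi(x_0,t_0)=0$ and, after a reflection, that $q:=-\phi_x(x_0,t_0)>0$. Put $w=\phi_t(x_0,t_0)/q$, and fix $\nu>0$ strictly between $w$ and $V(x_0,q)$. For small $h>0$, let
\[
a=x_0-h,\qquad t_-=t_0-h^2,\qquad z=x_0-\nu h^2.
\]
Near $(x_0,t_0)$ the function $\phi$ decreases in $x$, and as $h\to0$,
\[
\phi(z,t_-)=q(\nu-w)h^2+o(h^2),\qquad \phi(a,t)=qh+o(h)\quad\text{for }t\in[t_-,t_0].
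\]

\emph{Failure of \textup{(S1)}.} Here $w<\nu<V(x_0,q)$, and $\phi\le p$ locally for $t\le t_0$. So $[a,z]\subset\Omega(t_-)$ and $p(a,t_-)\ge qh-o(h)$. Choose $N=N(h)$ such that both facts hold for $S_{t_-}U_N$ and $p_{U_N}$. For $t\in[t_-,t_0]$, let $r(t)$ be the right endpoint of the component of $S_tU_N$ that contains $a$. Since $x_0\notin\Omega(t_0)$, we have $z<r(t)\le x_0$. As $p_{U_N}$ increases in time, \eqref{slope} gives $k\ge q-o(1)$. Thus, for small $h$, we have $\dot r\ge\nu$ off collision times, at which $r$ can only jump forward. Hence $r(t_0)>z+\nu h^2=x_0$, a contradiction.

\emph{Failure of \textup{(S2)}.} Here $V(x_0,q)<\nu<w$ and $x_0\in\ol{\Omega(t_0)}$, and $p\le\max(\phi,0)$ locally for $t\le t_0$. So $\Omega(t_-)$ misses $[z,x_0+h]$, $\Omega(t_0)$ misses $[x_0,x_0+h]$, and $p(a,t)\le qh+o(h)$ on $[t_-,t_0]$. For any $N$, set
\[
r(t)=\sup\big(\{z\}\cup(S_tU_N\cap(-\infty,x_0))\big),\qquad t\in[t_-,t_0].
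\]
This function is Lipschitz and $r(t_-)=z$. Whenever $r(t)>z$, it is the right endpoint of a component, and \eqref{slope} gives $k\le q+o(1)$. Fix $\nu'$ between $V(x_0,q)$ and $\nu$. For small $h$, independently of $N$, we get $\dot r\le\nu'$ a.e., so $r(t_0)\le x_0-(\nu-\nu')h^2$. Therefore $\Omega(t_0)$ misses a neighborhood of $x_0$, a contradiction.
\end{proof}

\subsection{Comparison with the flow}

In this subsection, $u$ is any viscosity solution with initial set $\calO$.

\begin{lemma}[Interior comparison]\label{L.int}
For $t>0$,
\[
P[\Omega_u(t)]\le u(\cdot,t)\le u^\#(\cdot,t)\le P\big[\Int\ol{\Omega_u(t)}\big].
\]
\end{lemma}

\begin{proof}
Let $a<b$ lie outside $\ol{\Omega_u(t)}$, let $\psi=\psi(\cdot\,;a,b)$, and let $\theta>1$. Suppose that $u^\#(\cdot,t)>\theta\psi$ somewhere in $[a,b]$. Then
\[
u^\#(x,s)-\theta\psi(x)-n(t-s)
\]
has a positive maximum over $[a,b]\times[t/2,t]$, at a point $(x_n,s_n)$ where $u^\#>0$. As $n\to\infty$ we have $s_n\to t$, and $u^\#$ vanishes near $(a,t)$ and $(b,t)$. So $a<x_n<b$ for large $n$, and (S2) gives $\theta F(x_n)\le F(x_n)$, which is false. Thus $u^\#(\cdot,t)\le\psi$ on $[a,b]$. Shrinking $[a,b]$ to a component of $\ol{\Omega_u(t)}$ proves the upper bound.

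Next let $[a,b]\subset\Omega_u(t)$ and $0<\theta<1$. Choose $t'\in(0,t)$ with $u>0$ on $[a,b]\times[t',t]$. Suppose that $u(\cdot,t)<\theta\psi$ somewhere in $[a,b]$. Then $u(x,s)-\theta\psi(x)+n(t-s)$ has a negative minimum over this rectangle. For large $n$ it is attained with $a<x<b$ and $s>t'$, and (S1) gives $\theta F(x)\ge F(x)$, again false. Expanding $[a,b]$ to a component of $\Omega_u(t)$ proves the lower bound.
\end{proof}

\begin{lemma}[Flows as barriers]\label{L.barrier}
If $U,U'$ are simple and $\ol U\subset\calO\subset U'$, then
\[
S_tU\subset\Omega_u(t)\subset\ol{S_tU'}\qquad\text{for all }t\ge0.
\]
\end{lemma}

\begin{proof}
Suppose $(l(t),r(t))$ solves \eqref{ode} with both speeds multiplied by $\theta>0$. Then $\phi(x,t)=\psi(x;l(t),r(t))$ is $C^{2,1}_{x,t}$, and
\begin{equation}\label{test}
\phi_x\ne0,\qquad\phi_t=\theta\,V(x,\phi_x)|\phi_x|\qquad\text{at }x=l(t)\text{ and }x=r(t).
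\end{equation}

Let $\theta<1$, and suppose that $\ol{S_{\theta t}U}\subset\Omega_u(t)$ fails at a first time $t_0>0$. We still have $S_{\theta t_0}U\subset\Omega_u(t_0)$, so some component of $S_{\theta t_0}U$ has an endpoint $x_0\in\partial\Omega_u(t_0)$. Follow this component backward and form $\phi$ as above. By Lemma \ref{L.int}, $\phi\le u$ for $t\le t_0$ near $t_0$, with equality at $(x_0,t_0)$. Then \eqref{test} contradicts (S1). Letting $\theta\uparrow1$ gives the first inclusion.

For the second inclusion, we use Hausdorff continuity and induction over the collision times of $U'$. It suffices to assume the inclusion at a time $t_1$ and prove it on an interval $(t_1,t_2)$ free of collision times. Take $\theta>1$ and $\delta>0$, and put
\[
D(t)=S_{t_1+\delta+\theta(t-t_1)}U'
\]
for those $t\ge t_1$ for which the subscript is less than $t_2$. The components of $D(t)$ have disjoint closures, and $\ol{\Omega_u(t_1)}\subset D(t_1)$.

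Suppose that $\ol{\Omega_u(t)}\subset D(t)$ fails at a first time $t_0>t_1$. For $t_1<t\le t_0$ we have $\ol{\Omega_u(t)}\subset\ol{D(t)}$, so $u^\#(\cdot,t)\le P[D(t)]$ by Lemma \ref{L.int}. Some component of $D(t_0)$ has an endpoint $x_0\in\ol{\Omega_u(t_0)}$. Then $u^\#(x_0,t_0)=0$ and $x_0\in\partial\Omega_{u^\#}(t_0)$. The function $\phi$ formed from this component satisfies $u^\#\le\phi$ on $\ol{\Omega_u}\cap\{t\le t_0\}$ near $(x_0,t_0)$. Now \eqref{test} contradicts (S2). Let $\delta\downarrow0$ and $\theta\downarrow1$ to finish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.wp}]
By Lemmas \ref{L.int} and \ref{L.barrier}, $u\ge p_{U_N}$ for every $N$. So $p$ is the least solution.

In case (a), and in case (b) with $|\partial\calO|=0$, we have $d(U_N,U_N')\to0$. Let $0<2s<t$. The same two lemmas and Proposition \ref{P.stab} give, for large $N$,
\[
u(\cdot,t-2s)\le p_{U_N'}(\cdot,t-s)\le p_{U_N}(\cdot,t)+s\le p(\cdot,t)+s.
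\]
Let $s\to0$. Since $u$ is lower semicontinuous, $u(\cdot,t)\le p(\cdot,t)$.
\end{proof}

\begin{remark}[Failure of uniqueness]\label{R.nonunique}
Take $A=F=1$ and $V=|q|$, and let $\calO$ be a dense open subset of $(0,1)$ with $|\calO|<1$. By \eqref{mass}, the least solution has $|\Omega(t)|=e^t|\calO|$. Now take the least solution with initial set $(0,1)$, and replace its values at $t=0$ by $P[\calO]$. The Hausdorff distance between $\calO$ and $(0,1)$ is zero, so this is also a viscosity solution with initial set $\calO$. Its positivity set has measure $e^t$ for $t>0$, so the two solutions differ.
\end{remark}

\section{The random environment and interior homogenization}\label{S.random}

From now on Assumption \ref{A.rand} is in force. We use Birkhoff's theorem \cite{Kal} in the following form. If $g$ is bounded and measurable on $\Sigma$, and $y\mapsto g(\tau_y\omega)$ is continuous for every $\omega$, then almost surely
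\[
\frac1R\int_0^Rg(\tau_y\omega)\,dy\to\E[g]\qquad\text{as }R\to\pm\infty.
\]

\begin{lemma}[Averaging]\label{L.avg}
Let $f$ be stationary, bounded, and continuous in $(x,y)$. Then almost surely
\[
\int_a^bf(x,x/\eps,\omega)\,dx\to\int_a^b\E[f(x,0,\cdot)]\,dx\qquad\text{as }\eps\to0,
\]
locally uniformly in $(a,b)\in\R^2$.
\end{lemma}

\begin{proof}
For a compact interval $I$ with rational endpoints, let $f_I(\omega)=\max_{x\in I}f(x,0,\omega)$. By Birkhoff's theorem, almost surely and for all such $I$,
\[
\limsup_{\eps\to0}\int_If(x,x/\eps,\omega)\,dx\le\lim_{\eps\to0}\int_If_I(\tau_{x/\eps}\omega)\,dx=|I|\,\E[f_I].
\]
Let $a<b$ be rational, and sum over a rational partition of $[a,b]$. The right-hand side becomes the expectation of an upper Riemann sum. By bounded convergence, it tends to $\int_a^b\E[f(x,0,\cdot)]\,dx$ as the mesh goes to zero. The same argument for $-f$ proves the claim for rational $a,b$. The integrals are uniformly Lipschitz in $(a,b)$, which gives the rest.
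\end{proof}

For $j>0$, define the speed at flux $j$ and its harmonic mean by
\[
v(x,y,\omega;j)=\Big(\frac{jB}A+G\Big)(x,y,\omega),\qquad
\frac1{\ol v(x;j)}=\E\Big[\frac1{v(x,0,\cdot\,;j)}\Big].
\]
By \eqref{eff}, $\ol v(x;j)=\ol V(x,j/\ol A(x))$. Let $\Sigma_0$ be the set of full measure on which the conclusion of Lemma \ref{L.avg} holds for
\[
1/A,\qquad F,\qquad 1/v(\,\cdot\,;j)\quad\text{for all rational }j>0.
\]
We fix $\omega\in\Sigma_0$ and drop it from the notation. Objects from Section \ref{S.flow} carry an index $\eps$ when they refer to \eqref{micro}, and a bar when they refer to \eqref{macro}.

\begin{lemma}[Interior homogenization]\label{L.flux}
As $\eps\to0$, $J^\eps_\pm\to\ol J_\pm$ locally uniformly on $\{l<r\}$, and $P_\eps[U]\to\ol P[U]$ pointwise for every bounded open $U$.
\end{lemma}

\begin{proof}
By Lemma \ref{L.avg}, $\Phi_\eps\to\ol\Phi$ and $\int_a^b1/A_\eps\to\int_a^b1/\ol A$ locally uniformly. Approximating $\ol\Phi$ by step functions shows that $\int_a^b\Phi_\eps/A_\eps\to\int_a^b\ol\Phi/\ol A$ locally uniformly as well. Now pass to the limit in \eqref{psi}.
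\end{proof}

\section{The effective velocity}\label{S.vel}

\subsection{Regularity of the effective coefficients}

\begin{proof}[Proof of Theorem \ref{T.main}\,(i)]
The claims about \eqref{micro} are immediate. Those about $\ol A$ and $\ol F$ follow from \eqref{eff}, bounded convergence, and the identity $\ol A'=\ol A^2\,\E[A_x/A^2]$.

Let $\kappa=0$ if $G\equiv0$ and $\kappa=1$ otherwise. Write $Y(x,q)=B\ol A|q|/A+G$, so that $1/\ol V=\E[1/Y]$. Both $Y$ and $\ol V$ are bounded above and below by constant multiples of $|q|+\kappa$. The function $\ol V$ is even in $q$ and nondecreasing in $|q|$, and it is a multiple of $|q|$ if $G\equiv0$.

Denote values at $(x_i,q_i)$ by a subscript $i$. For $q_1,q_2\ne0$, and then by continuity for all $q_1,q_2$,
\[
|\ol V_1-\ol V_2|=\bigg|\E\Big[\frac{\ol V_1}{Y_1}\frac{\ol V_2}{Y_2}(Y_1-Y_2)\Big]\bigg|
\le C(|q_1|+\kappa)|x_1-x_2|+C|q_1-q_2|.
\]
This proves \eqref{V1} and completes the verification of Assumption \ref{A.det}. It also gives $\ol V(x_2,q)\le(1+C|x_1-x_2|)\ol V(x_1,q)$. Finally, $\ol V(x,(1+\gamma)q)\le(1+\gamma)\ol V(x,q)$, because $Y$ has this property. The last two inequalities yield \eqref{V2}.
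\end{proof}

\subsection{The motion of one interval}

\begin{lemma}[Homogenization of one interval]\label{L.one}
For every bounded open interval $I$, the endpoints of $S^\eps_tI$ converge to those of $\ol S_tI$ as $\eps\to0$, locally uniformly in $t\ge0$.
\end{lemma}

\begin{proof}
Write $S^\eps_tI=(l_\eps(t),r_\eps(t))$. By \eqref{speed}, every sequence $\eps\to0$ has a subsequence along which $(l_\eps,r_\eps)$ converges locally uniformly to a locally Lipschitz pair $(l,r)$, with $r-l\ge|I|$. By Lemma \ref{L.flux}, the flux $j_\eps=J_+^\eps(l_\eps,r_\eps)$ converges locally uniformly to the positive continuous function $j=\ol J_+(l,r)$. Moreover,
\[
\dot r_\eps=v(r_\eps,r_\eps/\eps;j_\eps).
\]

Let $r$ be differentiable at $t_0$, and take rationals $0<j_1<j(t_0)<j_2$. If $t>t_0$ is close to $t_0$ and $\eps$ is small, then $j_1\le j_\eps\le j_2$ on $[t_0,t]$. Since $v$ increases in $j$, separating variables gives
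\[
\int_{r_\eps(t_0)}^{r_\eps(t)}\frac{dx}{v(x,x/\eps;j_2)}\le t-t_0\le\int_{r_\eps(t_0)}^{r_\eps(t)}\frac{dx}{v(x,x/\eps;j_1)}.
\]
By the choice of $\Sigma_0$, letting $\eps\to0$ yields
\[
\int_{r(t_0)}^{r(t)}\frac{dx}{\ol v(x;j_2)}\le t-t_0\le\int_{r(t_0)}^{r(t)}\frac{dx}{\ol v(x;j_1)}.
\]
Divide by $t-t_0$, let $t\downarrow t_0$, and then let $j_1,j_2\to j(t_0)$. We obtain $\dot r(t_0)=\ol v(r(t_0);j(t_0))$. The same argument applies to $l$. Thus $(l,r)$ solves \eqref{ode} with the effective coefficients. That solution is unique, so the whole family converges.
\end{proof}

\section{The homogenization result}\label{S.hom}

\subsection{Main proposition}

\begin{proposition}[Finitely many intervals]\label{P.finite}
Let $U$ be simple and $0\le s<t$. For all sufficiently small $\eps$,
\[
S^\eps_sU\subset\ol S_tU\qquad\text{and}\qquad\ol S_sU\subset S^\eps_tU.
\]
\end{proposition}

\begin{proof}
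We use induction on the number of components of $U$. Let $t_1$ be the first collision time of $U$ under $\ol S$.

Suppose first that $s<t_1$, as is always the case for one component. We may decrease $t$ so that $t<t_1$. By Lemma \ref{L.one}, for small $\eps$ the components $I$ of $U$ do not collide under $S^\eps$ up to time $t$. Both inclusions then follow from Lemma \ref{L.one}, because $\ol S_tI$ contains the closure of $\ol S_sI$.

Now suppose that $s\ge t_1$. Let $W$ be the merged set \eqref{restart} for the flow $\ol S$, and let $\delta=(t-s)/2$. For small $\eps$,
\[
S^\eps_{(t_1-\delta)_+}U\subset W\subset S^\eps_{t_1+\delta}U.
\]
The first inclusion is trivial if $t_1\le\delta$, and follows from the previous case otherwise. The second follows from Lemma \ref{L.mono}, since by Lemma \ref{L.one} the interval $S^\eps_{t_1+\delta}I$ contains the closure of $\ol S_{t_1}I$ for each component $I$ of $U$. Using Lemma \ref{L.mono} and the induction hypothesis for $W$, we find, for small $\eps$,
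\[
S^\eps_sU\subset S^\eps_{s-t_1+\delta}W\subset\ol S_{t-t_1}W=\ol S_tU,\qquad
\ol S_sU\subset\ol S_{s-t_1}W\subset S^\eps_{t-t_1-\delta}W\subset S^\eps_tU.\qedhere
\]
\end{proof}

\subsection{Proof of main result}

\begin{proof}[Proof of Theorem \ref{T.main}\,(ii)]
Existence and the uniqueness statement follow from part (i) and Theorem \ref{T.wp}. The least solutions are given by \eqref{least}.

Fix $0<s<t$ and $N\ge N_0(\calO,t,s,\Lambda)$. Note that $N_0$ does not depend on $\eps$. By \eqref{approx} and Proposition \ref{P.finite}, for small $\eps$,
\[
P_\eps[\ol S_{t-s}U_N]\le P_\eps[S^\eps_tU_N]\le p_\eps(\cdot,t)\le P_\eps[S^\eps_{t+s}U_N]+s\le P_\eps[\ol S_{t+2s}U_N]+s.
\]
Let $\eps\to0$ using Lemma \ref{L.flux}, then $N\to\infty$, and then $s\to0$. Since $\ol p$ is left-continuous in time, we obtain
\[
\ol p(x,t)\le\liminf_{\eps\to0}p_\eps(x,t)\le\limsup_{\eps\to0}p_\eps(x,t)\le\ol p(x,t+)\qquad\text{for all }x\in\R.
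\]

The deterministic nondecreasing function $t\mapsto\int\ol p(x,t)\,dx$ has at most countably many jumps. At every other time, the continuous functions $\ol p(\cdot,t)\le\ol p(\cdot,t+)$ have the same integral, so they coincide. At such times $p_\eps(\cdot,t)\to\ol p(\cdot,t)$ pointwise. By \eqref{speed}, the functions $p_\eps(\cdot,t)$ are supported in one bounded set, and so they have a common Lipschitz constant. Hence the convergence is uniform.
\end{proof}

\end{document}
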